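\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}
\newcommand{\mnu}{\bm{m}_\nu}
\newcommand{\Yobs}{Y_{\rm obs}}
\newcommand{\Neq}{N_{\rm eq}}

\begin{document}
\begin{center}
{\LARGE\bf The leptogenesis bound on neutrino masses\\[2mm] in all flavour regimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\large\bf Abstract}
\begin{quote}
We study what is left of the leptogenesis bound $m<0.15\eV$ on the lightest neutrino mass when flavour is followed with the standard density-matrix equations, for hierarchical right-handed neutrinos of any mass. After estimating the main effects, we prove two results. The bound fails: explicit see-saw models give the observed baryon asymmetry for every $m$ between $0.15$ and $0.7\eV$. A weaker bound holds in all flavour regimes: $m<4.8\eV$ for thermal and $m<8.2\eV$ for zero initial abundance of right-handed neutrinos. This answers a question raised by Blanchet, Di Bari and Raffelt.
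\end{quote}

\tableofcontents

\section{Introduction}
Thermal leptogenesis says little about measurable quantities. Its best known consequence, reviewed in Strumia's lectures~\cite{review}, is an upper bound on the mass $m$ of the lightest neutrino,
\begin{equation}\label{eq:old}
m<0.15\eV ,
\end{equation}
derived for three right-handed neutrinos with masses $M_1\ll M_{2,3}$~\cite{bounds}. As $m$ grows the total CP-asymmetry falls and inverse decays become faster. Raising $M_1$ does not compensate, because it turns on $\Delta L=2$ scatterings. A recent computation by Garbrecht and Wang, with improved rates and spectator processes, again finds $0.15\eV$~\cite{bounds}.

However, \eq{old} treats leptons as a single flavour. Its fate beyond this approximation has been debated since 2006~\cite{flavour}.
\begin{itemize}
\item Abada et al.\ noticed that the CP-asymmetries of individual flavours grow with $m$. They argued that the bound is lost when flavours are fully decohered.
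\item Blanchet, Di Bari and Raffelt objected that at large $m$ inverse decays can be faster than the $\tau$ Yukawa interactions, and then keep the lepton state coherent (a quantum Zeno effect). They estimated that the fully flavoured equations cease to apply above $2\eV$, and already above $0.1\eV$ in their explicit example. They left open whether, in the intermediate regime, \eq{old} holds, is relaxed or disappears.
\item De Simone and Riotto concluded that the bound is evaded. Blanchet and Di Bari later restated the problem as open.
\end{itemize}
Density-matrix equations that cover all regimes are now standard, but their recent scan by Granelli et al.\ stops at $m=0.1\eV$~\cite{DME}. We know of no bound on $m$ that covers the intermediate regime.

We show that the bound is relaxed and does not disappear.
\begin{itemize}
\item[1.] Let $m\ge1\eV$. For every $M_1$ and every choice of Yukawa couplings
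\begin{equation}\label{eq:main}
\frac{|n_B|}{n_B^{\rm obs}}\le 4.7\,\frac{\rm eV}{m}+0.31\Big(\frac{\rm eV}{m}\Big)^2+
\begin{cases}0&\hbox{thermal initial $N_1$ abundance,}\\
9.8\,({\rm eV}/m)^{3/2}&\hbox{zero initial $N_1$ abundance.}\end{cases}
\end{equation}
Successful leptogenesis therefore needs $m<4.8\eV$ and $m<8.2\eV$ respectively.
\item[2.] For every $0.15\eV\le m\le0.7\eV$ there is a see-saw model that reproduces oscillation data and the observed baryon asymmetry. This holds for either mass ordering, any Dirac phase and either initial abundance.
\end{itemize}
Both statements are proved, without further approximation, for the kinetic equations of section~\ref{Boltz}. These are the density-matrix equations of~\cite{DME} with the $\Delta L=2$ wash-out term used by Blanchet, Di Bari and Raffelt. All numbers follow from closed formulas and tabulated Bessel functions. Section~\ref{final} lists the effects that the equations omit.

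\section{Quasi-degenerate neutrinos: the basic physics}
We work in the limit $M_{2,3}\gg M_1$, with only $N_1$ present in the plasma. Let $m_{\max}$ be the largest neutrino mass and $\bar m^2=\sum_i m_i^2$. Oscillation data give $m_{\max}^2-m^2\le2.6\cdot10^{-3}\eV^2$, that is
\begin{equation}
m_{\max}^2\le m^2(1+4d),\qquad d\equiv6.5\cdot10^{-4}\eV^2/m^2 .
\end{equation}

\subsection{CP-asymmetry}
$N_1$ couples to one combination of lepton doublets, described by a unit vector $u$ with projector $P=uu^\dagger$. It contributes $\tilde m_1uu^T$ to the neutrino mass matrix $\mnu$. The remainder has rank at most two, so
\begin{equation}\label{eq:mtilde}
u^T\mnu^{-1}u=1/\tilde m_1 .
\end{equation}
In particular $\tilde m_1\ge m$. Conversely, any $u$ with $u^T\mnu^{-1}u>0$ defines a see-saw model, since a symmetric matrix of rank two can be mediated by $N_{2,3}$ with any masses.

The CP-asymmetry is a hermitian matrix in flavour space~\cite{DME}. With $k\equiv3M_1/16\pi v^2$ and $v=174\GeV$, it is, up to a conventional overall sign,
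\begin{equation}\label{eq:eps}
\bm\varepsilon=\varepsilon_1P+\tfrac12(\varepsilon_\perp u^\dagger+u\,\varepsilon_\perp^\dagger),\qquad
\varepsilon_1=k\,{\rm Im}(u^\dagger\mnu u^*),\qquad
\varepsilon_\perp=-ik(1-P)\mnu u^* .
\end{equation}
The one-flavour approximation keeps the trace $\varepsilon_1$ and drops the vector $\varepsilon_\perp$. They obey
\begin{equation}\label{eq:epsbound}
|\varepsilon_1|\le d\,k\tilde m_1,\qquad|\varepsilon_\perp|\le(\tfrac12+3d)\,k\tilde m_1 .
\end{equation}
The first inequality is a form of the known bound on $\varepsilon_1$~\cite{bounds}. To prove both, go to the mass basis, sort the masses as $m_1\le m_2\le m_3$, and set $p_i=|u_i|^2$, $A=\sum u_i^2/m_i=1/\tilde m_1$, $B=\sum m_iu_i^{*2}$. Then
$$\frac{|\varepsilon_1|}{k\tilde m_1}=|{\rm Im}\,AB|\le\sum_{i<j}\frac{m_j^2-m_i^2}{m^2}p_ip_j
=\frac{(m_2^2-m_1^2)p_1(1-p_1)+(m_3^2-m_2^2)p_3(1-p_3)}{m^2}\le d .$$
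Next, $|m_1m_3/m_i-m_i|\le m_3-m_1$ gives $m_1m_3A\le|B|+m_3-m_1$. Also $|\varepsilon_\perp|^2\le k^2(m_3^2-|B|^2)$. Since $|B|(m_3^2-|B|^2)^{1/2}\le m_3^2/2$,
$$\frac{|\varepsilon_\perp|}{k\tilde m_1}\le\frac{m_3}{2m_1}+\frac{m_3-m_1}{m_1}\le\frac12+3d .$$

\subsection{Efficiency}
Three numbers measure the speed of $N_1$ decays, of flavour decoherence and of $\Delta L=2$ scatterings relative to the expansion rate:
\begin{equation}
K=\frac{\tilde m_1}{m_*},\qquad F=\frac{T_\tau+T_\mu}{M_1},\qquad
\omega=0.186\,\frac{M_1}{10^{10}\GeV}\frac{\bar m^2}{{\rm eV}^2}.
\end{equation}
Here $m_*=1.08\cdot10^{-3}\eV$, $T_\tau=5.9\cdot10^{11}\GeV$ and $T_\mu=2.1\cdot10^9\GeV$~\cite{flavour,DME}. We call $Y$ the final $B-L$ asymmetry in units of the relativistic equilibrium abundance of $N_1$. Then $|n_B/n_\gamma|=|Y|/103$~\cite{review}, and $n_B/n_\gamma=6.1\cdot10^{-10}$ corresponds to $\Yobs=6.28\cdot10^{-8}$. Two combinations do not depend on $M_1$:
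\begin{equation}\label{eq:inv}
Y_0\equiv km_*F=20.06\,\Yobs,\qquad F\omega=11.013\,\bar m^2/{\rm eV}^2 .
\end{equation}

Let us estimate $Y$; the proofs will not rely on this paragraph. For degenerate neutrinos $\varepsilon_1=0$, so decays only create a coherence between $u$ and an orthogonal flavour $n$. If $F\ll K$, inverse decays keep this coherence at the level $|\varepsilon_\perp|/K\sim km_*$, whatever the value of $m$. Suppose that $n$ makes a small angle $\theta$ with the $\tau$ flavour. Decoherence turns the coherence into an asymmetry in $n$ at a rate $F\theta$, and exposes that asymmetry to wash-out at a rate $F\theta^2$. The best choice is $\theta^2\sim\min(1,1/F)$, which gives
$$Y\sim Y_0\min(1,F^{-1/2}).$$
The plateau at $F<1$ is known from studies of low-energy CP violation~\cite{plateau}. Avoiding $\Delta L=2$ wash-out needs $\omega\lesssim1$. At large $m$ we therefore expect at most $Y\sim Y_0/\sqrt{F\omega}\propto\lambda_\tau/m$, where $\lambda_\tau$ is the $\tau$ Yukawa coupling. This falls below $\Yobs$ when $m$ is in the eV range.

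\section{Quasi-degenerate neutrinos: precise computation}
\subsection{Boltzmann equations}\label{Boltz}
Let $z=M_1/T$ and let a prime denote $d/dz$. The $N_1$ abundance $N$ and the $3\times3$ matrix $\rho$ of flavour asymmetries obey
\begin{equation}\label{eq:DME}
N'=-D(N-\Neq),\qquad
\rho'=\bm\varepsilon\,D(N-\Neq)-\frac W2\{P,\rho\}-{\cal F}\rho-\frac{\omega}{z^2}\rho ,
\end{equation}
where
$$\Neq=\tfrac12z^2{\rm K}_2(z),\qquad D=Kzr,\qquad r=\frac{{\rm K}_1(z)}{{\rm K}_2(z)},\qquad
W=\tfrac12D\Neq=\tfrac14Kz^3{\rm K}_1(z).$$
The decoherence operator $\cal F$ multiplies the off-diagonal entry $\rho_{\ell\ell'}$ by $(T_\ell+T_{\ell'})/M_1$ and annihilates the diagonal entries. Its eigenvalues lie in $[0,F]$; the value of $T_e<T_\mu$ plays no role. The initial conditions are $\rho(0)=0$ and $N(0)=1$ (thermal) or $N(0)=0$ (zero). The result is $Y=\Tr\rho(\infty)$.

We will use $z{\rm K}_1\le1$, $\Neq\ge1-z^2/4$, $r\ge z/(2+z)$ and
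\begin{equation}\label{eq:W}
-W'/W={\rm K}_0/{\rm K}_1-2/z<1 .
\end{equation}
The function in \eq{W} increases with $z$. It vanishes at $z\approx2.39$, where $W$ is maximal.

\subsection{The efficiency matrix}
The equation for $\rho$ is linear, so we can trade it for its adjoint. Define the hermitian matrix $E(z)$ by
\begin{equation}\label{eq:E}
E'=\frac W2\{P,E\}+{\cal F}E,\qquad E(\infty)=1 .
\end{equation}
It tells how much of an asymmetry injected at $z$ survives inverse decays. In the derivative of $e^{-\omega/z}\Tr(E\rho)$ everything cancels except the source term. Therefore
\begin{equation}\label{eq:Y}
Y=\frac2K\int_0^\infty dz\;W\psi\,g\;\Tr(\bm\varepsilon E),\qquad
\psi\equiv Kz\Big(\frac N{\Neq}-1\Big),\qquad g\equiv\frac{e^{-\omega/z}}z .
\end{equation}
By \eq{eps},
\begin{equation}\label{eq:split}
\Tr(\bm\varepsilon E)=\varepsilon_1a+{\rm Re}(\varepsilon_\perp^\dagger p),\qquad a\equiv u^\dagger Eu,\qquad p\equiv(1-P)Eu .
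\end{equation}
We call $Y_\parallel$ and $Y_\perp$ the contributions of these two terms. The following properties hold for all $K$, $F$ and $u$.

\begin{itemize}
\item[1.] {\em Positivity.} With ${\cal W}(z)=\int_z^\infty W$,
\begin{equation}\label{eq:pos}
e^{-\cal W}\le E\le1,\qquad|p|\le\tfrac12 .
\end{equation}
Indeed, evolve towards smaller $z$. The first term in \eq{E} generates maps $E\to e^{-tP}Ee^{-tP}$. The second generates averages over random diagonal phase rotations. Both preserve positivity. The matrices $1-E$ and $E-e^{-\cal W}$ start from zero and obey the same evolution, with positive sources $WP$ and $We^{-\cal W}(1-P)$. Finally $|p|^2=u^\dagger E^2u-a^2\le a-a^2$.

\item[2.] {\em Limited wash-out.} The trace of \eq{E} is $(\Tr E)'=Wa$, so
\begin{equation}\label{eq:tr}
\int_0^\infty Wa\,dz\le3 .
\end{equation}

\item[3.] {\em Limited decoherence.} Let $q_F=\Tr(E\,{\cal F}E)\ge0$ and $q=W|Eu|^2+q_F$. Then
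\begin{equation}\label{eq:budget}
\int_0^\infty q\,dz\le\frac32,\qquad\int_0^\infty q_F\,dz\le1 .
\end{equation}
Indeed $q=\frac12(\Tr E^2)'$. With $t=e^{-2{\cal W}(0)}$, \eq{pos} gives $\int q\le\frac32(1-t)$ and $\int W|Eu|^2\ge\int We^{-2\cal W}=\frac12(1-t)$.

\item[4.] {\em Zeno effect.} Almost everywhere
\begin{equation}\label{eq:Zeno}
W|p|\le2|p|'+\sqrt{2Fq_F}.
\end{equation}
Indeed $p'=Wp/2+(1-P)({\cal F}E)u$. Since ${\cal F}E$ is hermitian, the squared norm of the last term is at most $\frac12\Tr({\cal F}E)^2\le\frac12Fq_F$.
\end{itemize}
The last two properties are the key: $\varepsilon_\perp$ contributes only through decoherence, and the total amount of decoherence is limited.

\subsection{The $N_1$ abundance}
For thermal initial abundance $\Delta N=N-\Neq$ is non-negative, and
\begin{equation}\label{eq:psi}
\psi'=\Big(\frac1z+r\Big)\psi+D(1-\psi),\qquad
\frac{1/z+r}D\le\beta(z)\equiv\frac{2+z+z^2}{Kz^3}.
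\end{equation}
With $I(z)=\int_0^zD$, we claim that
\begin{equation}\label{eq:psibound}
1-e^{-I}\le\psi\le\psi_{\max},\qquad
\psi_{\max}=\begin{cases}3/2&\hbox{if }K\ge100,\\4/3&\hbox{if }K\ge900.\end{cases}
\end{equation}
The lower bound follows from $\psi'\ge D(1-\psi)$.

For the upper bound let $z_0=(10/K)^{1/3}$ and $y=Kz^3/[5(2+z_0)]$. For $z\le z_0$ we have $\Delta N'\le z/2-5y\,\Delta N/z$. The function $z^2/[4(1+y)]$ satisfies the opposite inequality, and so lies above $\Delta N$. Hence on this interval
$$\psi\le\frac{Kz^3/4}{(1+y)(1-z^2/4)}\le\frac{10}{(4+z_0)(2-z_0)}\le\psi_{\max}.$$
For $z\ge z_0$ we have $\beta\le(2+z_0+z_0^2)/10<1-1/\psi_{\max}$. Then $\psi'<0$ whenever $\psi=\psi_{\max}$, so this value is never crossed.

Starting from zero abundance adds $-e^{-I}$ to $\Delta N$, and thereby $-Kze^{-I}/\Neq$ to $\psi$.

\section{Constraints on neutrino masses}
\subsection{An upper bound valid in all flavour regimes}
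We now prove \eq{main}, starting with thermal initial abundance. The function $g$ rises from zero to its maximum $1/e\omega$, then falls to zero, and $\int g^2dz=1/2\omega$. Multiply \eq{Zeno} by $g$ and integrate. In the first term integrate by parts and use $|p|\le1/2$. In the second use the Cauchy--Schwarz inequality and \eq{budget}. This gives
$$\int_0^\infty gW|p|\,dz\le\frac1{e\omega}+\sqrt{\frac F\omega}.$$
By \eq{tr}, $\int gWa\,dz\le3/e\omega$. Inserting both in \eq{Y},
\begin{equation}\label{eq:master}
|Y|\le\frac{2\psi_{\max}}K\left[|\varepsilon_\perp|\sqrt{\frac F\omega}+\frac{|\varepsilon_\perp|+3|\varepsilon_1|}{e\omega}\right].
\end{equation}
No assumption was made on the size of $F$. Using \eq{epsbound} and $k\tilde m_1/K=Y_0/F$, all see-saw parameters drop out:
\begin{equation}\label{eq:master2}
|Y|\le\psi_{\max}Y_0\left[\frac{1+6d}{\sqrt{F\omega}}+\frac{1+12d}{eF\omega}\right].
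\end{equation}
For $m\ge1\eV$ we have $K>900$, $d\le6.5\cdot10^{-4}$ and $F\omega\ge33\,m^2/{\rm eV}^2$. This gives the thermal case of \eq{main}.

\subsubsection*{Including zero initial abundance}
The asymmetry gets the extra term
$$Y_{\rm in}=-\int_0^\infty dz\;De^{-I}e^{-\omega/z}\,\Tr(\bm\varepsilon E),\qquad
|\Tr(\bm\varepsilon E)|\le\hat\varepsilon\,|Eu|,\qquad\hat\varepsilon^2\equiv\varepsilon_1^2+|\varepsilon_\perp|^2 .$$
The weight $De^{-I}$ has unit integral and is concentrated at small $z$, where we need to bound $|Eu|$. From \eq{E}, $q'=2\Tr E'^2+W'|Eu|^2$, so $q$ is non-decreasing for $z\le2.3$. Then \eq{budget} implies $q\le1.5/1.8$ for $z\le1/2$. In that range $z{\rm K}_1\ge0.828$, and so
$$|Eu|\le\sqrt{q/W}\le\frac{2.01}{z\sqrt K}.$$
For $z\ge1/2$ we use $|Eu|\le1$. There $D\ge K/10$ and $I(1/2)\ge K/60$, so for $K\ge900$
$$\int_{1/2}^\infty zDe^{-I}dz\le e^{-K/60}<\frac{0.01}{\sqrt K}.$$
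Since $e^{-\omega/z}\le z/e\omega$, we get $|Y_{\rm in}|\le2.02\,\hat\varepsilon/(e\omega\sqrt K)$.

Finally $\hat\varepsilon\le km_{\max}$ and $\hat\varepsilon\le(\frac12+4d)k\tilde m_1$. Their product gives $\hat\varepsilon^2/K\le0.504\,k^2m_*m$ for $m\ge1\eV$. Therefore
$$|Y_{\rm in}|\le\frac{2.02\,Y_0}{eF\omega}\sqrt{\frac{0.504\,m}{m_*}}\le9.8\,\Yobs\Big(\frac{\rm eV}m\Big)^{3/2},$$
which completes the proof of \eq{main}.

\subsubsection*{Two variations}
Take thermal initial abundance. As a check, switch off decoherence. Then $p=0$ and $a=e^{-\cal W}$, so $\int Wa\le1$. For $K\ge100$ the same argument gives
$$|Y|\le\frac{3\,km_*d}{e\omega}\le\Yobs\Big(\frac{0.145\eV}m\Big)^4,$$
and we recover \eq{old}.

De Simone and Riotto also include flavour oscillations, $\rho'\ni-i[\Omega,\rho]$ with $\Omega$ diagonal; Beneke et al.\ later found that gauge interactions suppress them~\cite{flavour,DME}. Suppose that each oscillation frequency is at most $\nu$ times the corresponding damping rate. Properties 1--3 are unchanged, and $F$ becomes $F(1+\nu^2)$ in \eq{Zeno}. So a bound survives, with the first term of \eq{master2} multiplied by $\sqrt{1+\nu^2}$.

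\subsection{Successful leptogenesis up to 0.7 eV}\label{models}
We now prove the second result. We assume only $35^\circ\le\theta_{23}\le55^\circ$ and $\sin^2\theta_{13}\le0.024$ about the mixing angles.

\subsubsection*{The models}
We fix $M_1$ by setting $\omega=3$, so that
\begin{equation}\label{eq:Frange}
M_1\approx5.4\cdot10^{10}\GeV\,({\rm eV}/m)^2,\qquad
11.01\,\frac{m^2}{{\rm eV}^2}\le F\le11.02\,\frac{m^2}{{\rm eV}^2}+0.02 .
\end{equation}
We couple $N_1$ mostly to the muon. In the $(e,\mu,\tau)$ basis, up to a common phase fixed by \eq{mtilde},
$$u=(0,\cos\theta,\pm\sin\theta),\qquad n=(0,-\sin\theta,\pm\cos\theta),\qquad s\equiv\sin2\theta,\qquad C\equiv\cos2\theta>0 .$$
We will take $0.18\le s\le0.5$. The sign can then be chosen so that $\gamma=\theta_{23}\pm\theta$ lies within $\theta$ of $45^\circ$, which means $\sin2\gamma\ge C$.

Write $\mnu=U\,{\rm diag}(m_i)\,U^T$ in the standard parameterization, with Majorana phases ${\rm diag}(1,1,e^{i\phi/2})$, and let $V=UU^T$. The angle $\theta_{12}$ drops out of $V$. Its $\mu\tau$ block is ${\rm diag}(1,\zeta)$ rotated by $\theta_{23}$, where
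$$\zeta=e^{2i\delta}\sin^2\theta_{13}+e^{i\phi}\cos^2\theta_{13},\qquad0.952\le|\zeta|\le1 .$$
For any Dirac phase $\delta$ we can choose $\phi$ so that $\zeta$ is imaginary, with either sign. The entries of $V$ along the real vectors $u,n$ then satisfy
$$|V_{uu}|^2=\cos^4\gamma+|\zeta|^2\sin^4\gamma,\qquad
{\rm Im}(V_{nu}V_{uu}^*)=\pm\tfrac12\,{\rm Im}\,\zeta\,\sin2\gamma .$$
In particular $0.689\le|V_{uu}|\le(1-C^2/2)^{1/2}$.

To include the mass splittings let $m_g=\sqrt{mm_{\max}}$. Both $\mnu/m_g-V$ and $m_g\mnu^{-1}-V^*$ have operator norm at most $d$. The relevant CP-asymmetry will be $\varepsilon_n={\rm Re}(n^\dagger\varepsilon_\perp)$, and $\varepsilon_n/k\tilde m_1={\rm Im}[(n^\dagger\mnu u^*)(u^T\mnu^{-1}u)]$ does not depend on the common phase of $u,n$. Since $|V_{uu}|+|V_{nu}|\le\sqrt2$, the splittings change this ratio by at most $\sqrt2d+d^2$. For $m\ge0.15\eV$ we obtain
\begin{equation}\label{eq:RK}
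R\equiv\frac{|\varepsilon_n|}{k\tilde m_1}\ge0.476\,C-1.45\,d,\qquad
\frac{m/m_*}{(1-C^2/2)^{1/2}+d}\le K\le\frac{(1+d)\,m/m_*}{0.689-d}.
\end{equation}
In what follows we assume
\begin{equation}\label{eq:cond}
K\ge165,\qquad K\ge64\,(2F+2),
\end{equation}
and verify it at the end.

\subsubsection*{The efficiency matrix}
The electron decouples from \eq{E}, and the $\mu\tau$ block of $E$ is real. Its entries in the $(u,n)$ basis are $a=E_{uu}$, $b=E_{nn}$ and $c=E_{un}$, so that $\Tr(\bm\varepsilon E)=\varepsilon_1a+\varepsilon_nc$. Let a dot denote $-d/dz$ and let $\xi=s(b-a)/2-Cc$. Then
\begin{equation}\label{eq:abc}
\dot a=-Wa+Fs\xi,\qquad\dot b=-Fs\xi,\qquad\dot c=-\frac W2c+FC\xi .
\end{equation}
These imply $\dot\xi=-(F+W/2)\xi+sW(a+b)/4$. Hence $\xi\ge0$, and then $c\ge0$. Define $X=2\xi/sb$ and $w=Fs^2/2$. We get
$$\dot b=-wXb,\qquad\dot X=\frac W2\Big(1+\frac ab-X\Big)-FX+wX^2 .$$
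The condition $c\ge0$ means $a/b\le1-X$. So $0\le X\le1$ and
$$\frac W2(1-X)-FX\le\dot X\le W(1-X)-(F-w)X .$$
We compare $X$ with two functions that, like $X$, vanish at $z=\infty$.
\begin{itemize}
\item For $\chi=W/(W+2F+2)$, \eq{W} gives $\dot\chi\le\chi=\frac W2(1-\chi)-F\chi$. So $X\ge\chi$, and by \eq{cond}
\begin{equation}\label{eq:Xlow}
X\ge\frac{16z^3{\rm K}_1}{1+16z^3{\rm K}_1}.
\end{equation}
\item For $z\ge8$ we have $\dot W>0$, so $X\le W/(W+F-w)$. There $W\le1.46\,\dot W$, and $W(8)\le K/50$. Integrating, and using $X\le1$ for $z<8$,
\begin{equation}\label{eq:blow}
b(z)\ge e^{-w[\Lambda+\max(8-z,0)]},\qquad\Lambda\equiv1.46\ln\Big[1+\frac K{50(F-w)}\Big].
\end{equation}
\end{itemize}

\subsubsection*{The source}
Let $h=\psi g$. For both initial conditions the following holds.
\begin{itemize}
\item[a)] For $z\le1$ we have $I\ge Kz^3/9$ and $\Neq\ge0.8$. Minimizing $3/z+Kz^3/9$ gives
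$$h\ge-h_0,\qquad h_0\equiv1.25\,K\exp[-4(K/9)^{1/4}]\le0.053 .$$
\item[b)] For $z\ge1$ we have $h\ge0.999\,g$. Indeed $1-\psi\le e^{-I}(1+Kz/\Neq)$. This is below $10^{-3}$ at $z=1$, and decreases afterwards because $\beta<1$.
\item[c)] $|h|\le0.128$ everywhere. By a) and b) it is enough to bound the thermal $h$ from above. For $z\le1.2$ use $\psi\le3/2$ and $g\le0.069$. For $z\ge1$, \eq{psi} gives $\psi'\le D(1.037-\psi)$ with $D\ge55$. So $\psi\le1.04$ for $z\ge1.2$, while $g\le1/3e$.
\end{itemize}
Define $G$ by $G'=\frac W2(h-G)$ and $G(0)=0$. By \eq{abc}, $(Gc)'=Whc/2-FCG\xi$, and $Gc$ vanishes at both ends. So \eq{Y} becomes
\begin{equation}\label{eq:exact}
Y_\perp=2Y_0\,\frac{\varepsilon_n}{k\tilde m_1}\,sC\int_0^\infty GXb\,dz .
\end{equation}

The function $G$ relaxes towards $h$, at a rate $W/2\ge12$ for $1\le z\le4$. If $h\ge h_1$ on a sub-interval of length $1/4$, any deficit $h_1-G$ shrinks across it by a factor $e^{-3}$. Starting from $G(1)\ge-0.053$ and using b), we find $G\ge0.044$, $0.071$, $0.089$, $0.102$ at $z=1.25$, $1.5$, $1.75$, $2$, and $G(3)\ge0.117$. For $z\ge3$ the function $g$ decreases, so $G\ge\min(0.117,\,0.999g)$. Together with \eq{Xlow}, this gives the following lower bounds.
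\begin{center}\small
\begin{tabular}{c|ccccccccc}
$z$&1.5--2&2--3&3--4&4--5&5--6&6--7&7--8&8--9&9--10\\\hline
$z^3{\rm K}_1$&0.936&1.084&0.798&0.505&0.290&0.1557&0.0795&0.0391&0.0186\\
$X$&0.937&0.945&0.927&0.889&0.822&0.713&0.559&0.384&0.229\\
$G$&0.071&0.102&0.117&0.109&0.100&0.092&0.085&0.079&0.074
\end{tabular}
\end{center}
The product of the last two rows is a step function with integral larger than $0.577$. With this weight, the mean of $\max(8-z,0)$ is smaller than $3.3$. Moreover $G$ can be negative only for $z<1.25$, where $GXb\ge-h_0$. Using \eq{blow} and the convexity of the exponential,
$$\int_0^\infty GXb\,dz\ge0.577\,e^{-w(3.3+\Lambda)}-1.25\,h_0 .$$

\subsubsection*{The result}
It remains to subtract $|Y_\parallel|$. We bound it using \eq{epsbound}, c) and $\int Wa\le2-b(0)$. Altogether
\begin{equation}\label{eq:lower}
\frac{|Y|}{\Yobs}\ge40\,RsC\Big[0.577\,e^{-w(3.3+\Lambda)}-1.25\,h_0\Big]-5.2\,\frac dF\Big[2-e^{-w(8+\Lambda)}\Big].
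\end{equation}
We cover the mass range with four values of $s$. In each row $w$ is evaluated at the largest mass and the other quantities at the smallest mass, which are the worst cases allowed by \eq{Frange} and \eq{RK}.
\begin{center}
\begin{tabular}{cc|ccccc|c}
$m$ in eV&$s$&$R\ge$&$w\le$&$\Lambda\le$&$h_0\le$&$d/F\le$&$|Y|/\Yobs\ge$\\\hline
0.15--0.18&0.50&0.370&0.048&4.5&0.053&0.117&1.23\\
0.18--0.27&0.40&0.407&0.066&4.1&0.042&0.057&1.33\\
0.27--0.50&0.25&0.447&0.087&3.5&0.025&0.012&1.14\\
0.50--0.70&0.18&0.464&0.088&2.7&0.008&0.001&1.07
\end{tabular}
\end{center}
From \eq{RK}, $K\ge1120\,m/{\rm eV}$ in all rows and $K\ge1280\,m/{\rm eV}$ in the last one. With \eq{Frange}, this verifies \eq{cond}.

So $|Y|>\Yobs$ in the whole range. The sign of $Y$ is that of $\varepsilon_n$, which we are free to choose. Lowering $M_1$ at fixed $u$ and $\mnu$ takes $Y$ continuously to zero, so $Y$ passes through the observed value. This proves the second result.

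These models involve no large cancellations in the see-saw formula, since $\tilde m_1<1.6\,m$. Their Yukawa couplings can be kept below 2 for $M_{2,3}\le100M_1$. At $\omega=3$ they all have $F<K/160$, far from the fully flavoured regime. Those with $m\le0.22\eV$ have $M_1>10^{12}\GeV$, where flavour is often neglected.

\subsection{Including flavour in $\Delta L=2$ scatterings}
The usual term $\omega\rho/z^2$ in \eq{DME} is flavour-blind, and one might worry that it creates the effect artificially. The flavour-covariant term~\cite{DME}, normalized to agree with it for one generation, is obtained by replacing
$$\bar m^2\rho\to\tfrac14\{\mnu\mnu^\dagger,\rho\}+\tfrac12\mnu\rho^T\mnu^\dagger .$$
We show that it allows even larger masses, in the simplified case of exactly degenerate neutrinos, $\theta_{13}=0$ and thermal initial abundance.

The $\mu\tau$ block of $V$ is now symmetric and unitary. Up to rephasings it is fixed by $|V_{\mu\tau}|=\sin2\theta_{23}|\sin(\phi/2)|$. Choosing $|V_{\mu\tau}|=C/\sqrt2$, we can bring it to the form $(1+i\sigma_1)/\sqrt2$ in the $(u,n)$ basis. Then $\bm\varepsilon\propto\sigma_1$, $R=1/2$ and $\tilde m_1=\sqrt2m$.

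Redefine $\omega$ with $m^2$ in place of $\bar m^2$. The new term damps all components of the block at the rate $\omega/z^2$, except the one along $\sigma_2-\sigma_3$, which is not damped. Thus \eq{Y} still holds, with a modified $E=\frac12(x_0+x_1\sigma_1+x_2\sigma_2-x_3\sigma_3)$ that obeys
\begin{align*}
\dot x_0&=\tfrac W2(x_3-x_0),&
\dot x_3&=\tfrac W2(x_0-x_3)-Fs(sx_3-Cx_1)+\tfrac\omega{2z^2}(x_2+x_3),\\
\dot x_1&=-\tfrac W2x_1+FC(sx_3-Cx_1),&
\dot x_2&=-(\tfrac W2+F)x_2+\tfrac\omega{2z^2}(x_2+x_3).
\end{align*}
Without the $\omega$ terms this is \eq{abc}. All off-diagonal coefficients are non-negative, and so are the initial values. Hence the $x_i$ stay non-negative, and the $\omega$ terms can only increase $x_1=2c$. Since $\psi\ge0$, \eq{lower} remains valid, with $d=0$.

For $m=1.4\eV$, $\omega=3$ and $s=0.15$ we have $K\approx1833$, $F\approx7.2$, $w\le0.081$, $\Lambda\le2.7$ and $h_0\le0.001$. This gives $|Y|\ge1.04\,\Yobs$.

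\section{Testing leptogenesis with neutrino masses?}\label{final}
Within \eq{DME}, the largest neutrino mass compatible with leptogenesis lies between $0.7\eV$ and $4.8\eV$ for thermal initial abundance, and between $0.7\eV$ and $8.2\eV$ for zero initial abundance. We have not located it more precisely.

The lower end is above the KATRIN limit of $0.45\eV$~\cite{data}. This should remain true after including the running up to $M_1$, which we ignored and which raises neutrino masses by a factor of about $1.2$--$1.3$. Cosmology and neutrinoless double-beta decay give stronger limits~\cite{data}, and under the usual assumptions they exclude the models of section~\ref{models}, which have $|m_{ee}|\approx m$. Those limits are independent of leptogenesis. Their agreement with \eq{old} should not be counted as a successful prediction of the hierarchical see-saw, because that model does not imply \eq{old}.

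Our numbers inherit the approximations of the kinetic equations. These omit spectator processes, $\Delta L=1$ scatterings and thermal corrections, which are expected to give ${\cal O}(1)$ factors. The proof of the upper bound uses the flavour-blind $\Delta L=2$ term, and we have not extended it to the covariant one. As for \eq{old}, nothing is claimed when $N_{2,3}$ are close in mass to $N_1$ or produce an asymmetry of their own.

\end{document}
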